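\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\RA}{\mathsf{A}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}

\title{Integral solutions of the incidence equation\\ for symmetric designs of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the incidence equation $AA^T=nI+J$ of a projective plane of even order $n$ has an integral solution whenever $n$ satisfies the Bruck--Ryser condition. The analogous statement for symmetric $(v,k,\la)$ designs of even order holds when $\la$ is a prime power, and with at most finitely many exceptions for every other $\la$.

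\medskip\noindent\emph{Keywords:} integral quadratic forms, Bruck--Ryser--Chowla theorem, quaternions.
\end{abstract}

\section{Introduction}

Let $v>k>\la\geq 1$ be integers with $\la(v-1)=k(k-1)$, and call $n=k-\la$ the \emph{order}. The incidence matrix of a symmetric $(v,k,\la)$ design is a $v\times v$ matrix of zeros and ones satisfying the \emph{incidence equation}
\begin{equation}\label{inc}
AA^T=nI+\la J,
\end{equation}
where $J$ is the all-ones matrix. Projective planes correspond to $\la=1$. By the Hasse--Minkowski theorem, (\ref{inc}) has a rational solution if and only if the condition of Bruck, Ryser and Chowla holds \cite{BR,CR}, \cite[Ch.~10]{Hall}. For even $v$, this condition says that $n$ is a square. For odd $v$, it says that $x^2=ny^2+(-1)^{(v-1)/2}\la z^2$ has a non-zero integral solution. We call such parameters \emph{admissible}.

Between rational solutions and designs lie the integral solutions, and here the parity of $n$ matters. Ryser proved that, if $n$ is odd and $\gcd(k,\la)$ is square-free, then every integral solution is an incidence matrix up to the signs of its columns \cite{Ry}. For even $n$ there can be other integral solutions. When $\la=1$ they are said to be of \emph{type II}. Ryser constructed them for $n=2$, and for $n\equiv 0\pmod 4$ provided that a Hadamard matrix of order $n$ exists. Hall and Ryser found one for $n=10$ \cite{HR}. Johnsen used skew-Hadamard designs to treat some infinite families with $n\equiv 2\pmod 4$ \cite{Jo}. See also \cite[Ch.~16]{Hall}. To our knowledge it has remained open, even for planes, whether admissible parameters of even order always have an integral solution.

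We divide the parameters into three cases.

\medskip
\noindent\textbf{Case I:} $\la$ divides $k-1$.\\
\textbf{Case II:} $\la$ divides $k$.\\
\textbf{Case III:} $\la$ divides neither $k-1$ nor $k$.
\medskip

Since $\la$ divides $k(k-1)$, Case III does not occur when $\la$ is $1$ or a prime power.

\begin{theorem}\label{main}
Let $(v,k,\la)$ be admissible parameters of even order.
\begin{enumerate}
\item In Cases I and II, equation (\ref{inc}) has an integral solution.
\item In Case III, it has an integral solution whenever $n$ exceeds a bound depending only on $\la$.
\end{enumerate}
\end{theorem}

For planes this gives the following table.
\begin{center}
\begin{tabular}{lll}
$n$ & $AA^T=nI+J$ is solvable over $\Z$ & Reference\\ \hline
odd & if and only if a plane of order $n$ exists & \cite{Ry}\\
$0$ mod $4$ & always & Theorem \ref{main}\\
$2$ mod $4$ & if and only if $n$ is a sum of two squares & Theorem \ref{main}
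\end{tabular}
\end{center}
We do not compute the bound in Case III, and we do not know whether any exception exists.

The proof rests on three results. The first one replaces Hadamard matrices.

\begin{theorem}\label{comp}
Let $r,s,N$ be positive integers. Assume that $4\mid N$, or that $N$ is even and $r$ is a sum of two squares. Assume also that $N\geq 4rs/3$, or that $r$ is even and $N\geq rs$. Then there is an $N\times N$ integral matrix $W$ with $W^TW=rI$ whose first $s$ columns are the indicator vectors of pairwise disjoint sets of size $r$.
\end{theorem}

This already settles the case of planes. If $n$ is even and admissible, take $r=N=n$ and $s=1$. We get a matrix $H$ with $HH^T=nI$ whose first column $He_1$ is the all-ones vector $\one$. As in Ryser's construction, $n+1$ copies of $H$ give a solution of type II:
\begin{equation}\label{border}
A=\begin{pmatrix}0&e_1^T&\cdots&e_1^T\\ \one&H&&\\ \vdots&&\ddots&\\ \one&&&H\end{pmatrix}.
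\end{equation}

For general $\la$ we use positive definite lattices. We write $X^\#$ for the dual of $X$, $X^s$ for the orthogonal sum of $s$ copies of $X$, and $X(d)$ for $X$ with its form multiplied by $d$. The notation $X\succ Y$ means that $X$ has a sublattice of finite index isometric to $Y$. Let $\s(x)$ be the sum of the coordinates of $x$. Let $\II_t$ be $\Z^t$ with the dot product, and let $\RA_{d-1}=\{x\in\II_d:\s(x)=0\}$. We write $\II_*$ when the rank is determined by the context. The \emph{defect} $\delta(X)$ is the least $\rho$ such that $X$ contains $\operatorname{rank}X-\rho$ pairwise orthogonal vectors of norm $n$. Finally, $\La$ denotes $\Z^v$ with the form
$$\langle c,d\rangle=c\cdot d-\frac{\la}{k^2}\,\s(c)\s(d).$$
Its Gram matrix is $n(nI+\la J)^{-1}$, because $n+\la v=k^2$.

The second result reduces the problem to a lattice of smaller rank.

\begin{theorem}\label{red}
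Let the parameters be admissible of even order, and assume that $\La\succ \II_*(n)\perp X\perp\RA_{n-1}^s$. Suppose that $\delta\big(X\perp\II_t(2)\big)\leq 5$ for an even integer $t\geq0$, and that $t\leq t_0\leq sn/3$ for some $t_0\equiv sn\pmod 4$. Then (\ref{inc}) has an integral solution.
\end{theorem}

Such a $t_0$ exists whenever $t+2\leq sn/3$. The third result is a local-global principle for similitudes, needed only in Case III. In it, a similitude of a subspace $V$ is extended by the identity on $V^\perp$.

\begin{theorem}\label{sim}
Let $V\subset\Q^N$ be a subspace of dimension at least $9$ containing three standard basis vectors. Let $M_0$ be a lattice on $\Q^N$, and let $0\neq f\in V$. Consider the multipliers $\mu$ of similitudes of $V$ with the following property: for every prime $p$ there is a similitude $h_p$ of $V_p$, with multiplier $\mu$, such that $h_pM_{0,p}\subset\Z_p^N$ and $h_pf$ is a primitive vector of $\Z_p^N$. For all but finitely many such $\mu$, there is a similitude $\gamma$ of $V$ with multiplier $\mu$ and $\gamma M_0\subset\Z^N$.
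\end{theorem}

\section{Arithmetic of the lattices $\II_t$ and $\RA_{d-1}$}

Multiplication by a quaternion of norm $d$ shows that $\II_4\succ\II_4(d)$ for all $d\geq 1$. Likewise $\II_2\succ\II_2(d)$ if $d$ is a sum of two squares. Hence, for $d\mid n$,
\begin{equation}\label{four}
\II_t(d)\succ\II_*(n)\perp\II_e(d),\qquad e\equiv t\ (\mathrm{mod}\ 4),\quad 0\leq e\leq 3.
\end{equation}
The map $(x,y)\mapsto(x+y,x-y)$ gives $X^2\succ X^2(2)$. Dividing $rd$ coordinates into $d$ groups of size $r$, we obtain
\begin{equation}\label{split}
\RA_{rd-1}\succ\RA_{r-1}^d\perp\RA_{d-1}(r),
\end{equation}
where the last summand consists of the vectors that are constant on each group. Note that $\RA_1\cong\II_1(2)$. The defect is subadditive on orthogonal sums, and $X\succ Y$ implies $\delta(X)\leq\delta(Y)$.

\begin{lemma}\label{uni}
Let $R$ be $\Z$ or $\Z_p$, with field of fractions $F$. Every integral $R$-lattice $M$ on $F^N$, with the dot product, is contained in a unimodular lattice.
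\end{lemma}

\begin{proof}
The dual of $M+(M^\#\cap R^N)$ is $M^\#\cap(M+R^N)$. These two lattices are equal because $M\subset M^\#$.
\end{proof}

The idea of completing the last seven columns of an integral matrix in the following way appears in the work of Verheiden \cite{Ve}.

\begin{lemma}\label{seven}
If the parameters are admissible and $\delta(\La)\leq 7$, then (\ref{inc}) has an integral solution.
\end{lemma}

\begin{proof}
Let $L$ be the lattice with Gram matrix $nI+\la J$, so that $\La=L^\#(n)$. We must embed $L$ in $\II_v$. By admissibility, $L$ is a lattice on $\Q^v$. There are $v-\rho$ orthonormal vectors in $L^\#$, with $\rho\leq7$. Together with $L$ they generate an integral lattice, which lies in a unimodular lattice $\II_{v-\rho}\perp U$ by Lemma \ref{uni}. A positive definite unimodular lattice of rank $\rho\leq 7$ is isometric to $\II_\rho$ \cite[106:13]{O}.
\end{proof}

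For $x\in\Z^d$ put $\Delta(x)=d\,x\cdot x-\s(x)^2=\sum_{i<j}(x_i-x_j)^2$.

\begin{lemma}\label{euclid}
Let $a,b\geq1$ and $r,s\geq 0$ be integers with $ab-rs=1$. The form
$$Q_{a,b,r,s}(x,y)=a\,x\cdot x+b\,y\cdot y-2\s(x)\s(y),\qquad x\in\Z^r,\ y\in\Z^s,$$
is a sum of squares of integral linear forms.
\end{lemma}

\begin{proof}
We use induction on $r+s$. The case $rs=0$ is clear. Otherwise, $ab-rs=1$ forces exactly one of the inequalities $a>r$ and $b>s$. By symmetry assume $a>r$ and $b\leq s$. Write $y=(y',y'')$ with $y'\in\Z^b$. Then
$$Q_{a,b,r,s}(x,y)=Q_{a-r,b,r,s-b}(x,y'')+\Delta(x)+\Delta(y')+\big(\s(x)-\s(y')\big)^2,$$
and $(a-r)b-r(s-b)=1$.
\end{proof}

\section{Proof of Theorems 2, 3 and 4}

For every odd prime power $q$, Paley constructed a conference matrix $C$ of order $q+1$ \cite{Pa}. It is integral, it satisfies $C^TC=qI$, and its first column can be taken to be $(0,1,\dots,1)^T$.

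\begin{proof}[Proof of Theorem \ref{comp}]
We use induction on $r$, taking $W=I$ for $r=1$. If $r$ is even, let $q=2$ and $C=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. If $r>1$ is odd, let $q>1$ be a prime power exactly dividing $r$, and let $C$ be Paley's matrix. Write $r=qr'$.

Place $r's$ copies of $C$ along the diagonal. They occupy $rs$ rows if $q=2$, and $rs(1+1/q)\leq 4rs/3$ rows otherwise, so they fit in an $N\times N$ matrix. The number $N'$ of remaining rows is even. If $q$ is a sum of two squares, fill the rest of the diagonal using $\II_2\succ\II_2(q)$. If it is not, then $q\equiv3\pmod4$ and $r$ is not a sum of two squares. In that case $4\mid N$, so $4\mid N'$, and we use $\II_4\succ\II_4(q)$.

After permuting columns we have a matrix $B$ with $B^TB=qI$ whose first $r's$ columns are indicators of disjoint sets of size $q$. The triple $(r',s,N)$ satisfies the hypotheses, since $N\geq 2r's$ and since $r'$ is a sum of two squares if $r$ is. Let $W'$ be the corresponding matrix, with rows ordered so that its first $s$ columns are supported on the first $r's$ coordinates. Then $W=BW'$ is as required.
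\end{proof}

\begin{cor}\label{c1}
Let $rs+t\equiv0\pmod4$, with $s,t\geq0$. If $t\geq rs/3$, or if $r$ is even, then $\RA_{r-1}^s\perp\II_t\succ\II_*(r)$.
\end{cor}

\begin{proof}
For $s=0$ use $\II_4\succ\II_4(r)$. Otherwise take the last $N-s$ columns of $W$, with $N=rs+t$.
\end{proof}

\begin{cor}\label{c2}
Let $d$ be even and $s,t\geq 0$.
\begin{enumerate}
\item If $sd+t\equiv0\pmod4$, then $\RA_{d-1}^s\perp\II_t(2)\succ\II_*(d)$.
\item If $sd-t\equiv0\pmod4$ and $t\leq sd/3$, then $\RA_{d-1}^s\succ\II_t(2)\perp\II_*(d)$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $r=d/2$. By (\ref{split}), $\RA_{d-1}^s\succ(\RA_{r-1}^s\perp\II_{rs})(2)$. Apply Corollary \ref{c1} to $\RA_{r-1}^s\perp\II_{rs\pm t}$. In both cases $rs\pm t\geq rs/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Let $t'\in\{t,t+2\}$ be congruent to $sn$ modulo $4$. Then $t'\leq t_0$, so Corollary \ref{c2} gives $\La\succ\II_*(n)\perp X\perp\II_{t'}(2)$. Hence $\delta(\La)\leq 7$, and Lemma \ref{seven} applies.
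\end{proof}

Theorem \ref{sim} is proved by the method used for the equidistribution of Hecke points \cite{COU,GO}. Let $G$ be the identity component of the group of similitudes of $V$, and let $Z$ be its center. Let $\Omega\subset G(\Af)$ and $\Omega_p\subset G(\Q_p)$ be the images of the corresponding spin groups. They are normal subgroups with abelian quotients. Since $\dim V\geq9$, the group $G/Z$ is simple and has rank at least $2$ over every $\Q_p$. We use two known facts about an irreducible unitary representation of $G(\Q_p)$ with no non-zero $\Omega_p$-fixed vector.
\begin{itemize}
\item[(HM)] Its matrix coefficients tend to zero at infinity modulo $Z(\Q_p)$ \cite{HM}.
\item[(Oh)] If $U_p$ is hyperspecial, the coefficient of a $U_p$-fixed unit vector is at most $\epsilon_p$ in absolute value outside $Z(\Q_p)U_p$. Here $\epsilon_p$ is independent of the representation, and $\epsilon_p\to0$ as $p\to\infty$. This follows from \cite[Theorem 1.1]{Oh}.
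\end{itemize}

\begin{proof}[Proof of Theorem \ref{sim}]
Fix a compact open subgroup $U=\prod U_p$ of $G(\Af)$ that stabilizes both $\Z^N$ and $M_0$. Given $\mu$, let $\gamma_0$ be a rational similitude with that multiplier. The hypothesis on $h_p$ is preserved under left multiplication by the group $O_3(\Z_p)$ of the three given basis vectors. Using a reflection, we can assume that $\gamma_0\in G(\Q)$ and $\det h_p=\det\gamma_0$ for all $p$. Almost all $h_p$ stabilize $\Z_p^N$, so $h=(h_p)\in G(\Af)$.

The spinor norms of $SO_3(\Z_p)$ include all units, and those of $SO(V)$ include all positive rationals \cite[92:5, 93:20, 101:8]{O}. After modifying $h$ and $\gamma_0$, we therefore have $h\gamma_0^{-1}\in\Omega$. Thus $h$ lies in $G_1=G(\Q)\Omega U$, which is a normal subgroup of finite index in $G(\Af)$.

It suffices to find $\gamma\in G(\Q)\cap UhU$. Such a $\gamma$ maps $M_0$ into $\Z^N$. Its multiplier divided by $\mu$ is a positive rational and a unit at every prime, so it equals $1$.

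Let $G(\Af)$ act by right translation on $L^2$ of the compact space $G(\Q)\backslash G(\Af)$, and let $\varphi$ be the indicator function of $G(\Q)U$. The element $\gamma$ exists if $(h\varphi,\varphi)\neq0$. Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ is the projection on the $\Omega$-fixed vectors. Then $\varphi_0$ is a positive multiple of the indicator of $G_1$, so
$$(h\varphi,\varphi)=\|\varphi_0\|^2+(h\varphi_1,\varphi_1).$$
We show that every infinite sequence of distinct multipliers has a subsequence along which the last term tends to zero.

The space of $U$-fixed vectors has finite dimension. Hence $\varphi_1$ is a finite sum of $U$-fixed pure tensors in irreducible subrepresentations $\bigotimes\pi_p$ without $\Omega$-fixed vectors. By strong approximation \cite[Theorem 7.12]{PR}, $\mathrm{Spin}(V)(\Q)\,\mathrm{Spin}(V)(\Q_p)$ is dense in $\mathrm{Spin}(V)(\Af)$. So a smooth vector fixed by $\Omega_p$ is fixed by $\Omega$, and no $\pi_p$ has an $\Omega_p$-fixed vector. It follows that $(h\varphi_1,\varphi_1)$ is a finite sum of products of local coefficients to which (HM) and (Oh) apply. These coefficients are bounded, and almost all of them are bounded by $1$.

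Suppose that $h=z\kappa$, with $z\in Z(\Af)$ and $\kappa$ in a fixed compact set. Since $hf$ is primitive, the ideal generated by $z$ has finitely many possibilities, and hence so does $\mu$. Thus $h$ tends to infinity modulo $Z(\Af)$ along our sequence. After passing to a subsequence, either $h_p\notin Z(\Q_p)U_p$ for primes $p$ tending to infinity, or $h_p$ tends to infinity modulo the center at a fixed prime. We conclude by (Oh) in the first case and by (HM) in the second.
\end{proof}

\section{Orthogonal vectors from quaternions}

\begin{lemma}\label{size}
For every $r\geq1$ there is an integral matrix $W$ of some order $N\leq(3r+1)/2$ such that $W^TW=rI$ and $We_1=e_1+\dots+e_r$.
\end{lemma}

\begin{proof}
For $r=1$ take $N=1$, and for $r=7$ take Paley's matrix with its rows reordered. Otherwise use Theorem \ref{comp} with $s=1$. Take $N=2$ for $r=2$, take $N=4\lceil r/4\rceil\leq r+2$ for even $r\geq4$, and take $N=4\lceil r/3\rceil$ for odd $r$. For $r=3,5,9,11$ the last value is $4,8,12,16$. For $r\geq13$ it is at most $(4r+8)/3\leq(3r+1)/2$.
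\end{proof}

Let $\nu\in\{2,4\}$, let $g\geq1$ be a sum of $\nu$ squares, and let $\zeta\in\Z^\nu$. Define
$$T(r,g,\zeta)=\{(x,\eta)\in\Z^r\times\Z^\nu:\ \s(x)+\eta\cdot\zeta=0\},$$
with the form $x\cdot x+g\,\eta\cdot\eta$. The next lemma adapts the usual doubling construction for orthogonal designs \cite{GS}.

\begin{lemma}\label{gadget}
Let $N$ be as in Lemma \ref{size}, and let $m=gr+\zeta\cdot\zeta$. Then $T(r,g,\zeta)\perp\II_{\nu(2N-1)-r}$ contains $\II_{\nu(2N-1)}(m)$.
\end{lemma}

\begin{proof}
Identify $\Z^\nu$ with the ring $R$ of Gaussian integers or of Lipschitz quaternions, so that the dot product is $\mathrm{Re}(x\bar y)$. Choose $\ell\in R$ of norm $g$. For $x,y\in R^N$ set
$$x'=\ell\,Wx-y\bar\zeta,\qquad y'=x\zeta+\bar\ell\,W^Ty.$$
The cross terms in $|x'|^2$ and $|y'|^2$ are $\mp2\sum_{i,j}W_{ij}\mathrm{Re}(\ell x_j\zeta\bar y_i)$. Hence $|x'|^2+|y'|^2=m(|x|^2+|y|^2)$.

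Restrict to the pairs with $x_1=0$, which form a lattice of rank $\nu(2N-1)$. With $\eta=y_1+\dots+y_r$ we have
\begin{equation}\label{sum}
y'_1=\bar\ell\eta,\qquad x'_1+\dots+x'_r=r\ell x_1-\eta\bar\zeta=-\eta\bar\zeta.
\end{equation}
So $|y_1'|^2=g|\eta|^2$, and $(\mathrm{Re}\,x'_1,\dots,\mathrm{Re}\,x'_r,\eta)\in T(r,g,\zeta)$. The other $\nu N-r$ integer coordinates of $x'$, together with the $\nu(N-1)$ coordinates of $y'_2,\dots,y'_N$, give the component in the second summand.
\end{proof}

For $d=2r+1$, let $B_d$ be the lattice with Gram matrix $\left(\begin{smallmatrix}r+1&r\\r&r+1\end{smallmatrix}\right)$.

\begin{prop}\label{odd}
Let $d\geq3$ be odd. There is an even $t\leq2d$, with $d-1+t\equiv0\pmod4$, such that
$$\RA_{d-1}\perp\II_t(2)\succ\II_{d-3+t}(2d)\perp B_d(2).$$
\end{prop}

\begin{proof}
Write $d=2r+1$. Take $\nu=g=2$, $\zeta=(1,0)$ and $t=4N-2r$. Then $m=d$ and $2\leq t\leq 2d$. Let $f_1,f_2$ be two basis vectors of $\II_t(2)$. The map
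$$(x,\eta)\mapsto(x,x,2\eta_1)+\eta_2(f_1+f_2)$$
embeds $T(r,2,\zeta)(2)$ in $\RA_{d-1}\perp\II_t(2)$. The vectors $(x,-x,0)$ and the other basis vectors of $\II_t(2)$ span a copy of $\II_{4N-2-r}(2)$ orthogonal to the image. Lemma \ref{gadget} now gives $\II_{4N-2}(2d)$.

Let $u$ be the sum of the basis vectors of $\II_{4N-2-r}(2)$ that carry the coordinates $\mathrm{Im}\,x'_1,\dots,\mathrm{Im}\,x'_r$. By (\ref{sum}), these coordinates add up to $-\eta_2$. So $u+f_1$ and $u+f_2$ are orthogonal to $\II_{4N-2}(2d)$, and they span $B_d(2)$.
\end{proof}

\begin{lemma}\label{tern}
Let $g\geq1$ be odd. Put $j=1$ if $g\equiv7\pmod8$, and $j=0$ otherwise. Then $g=\alpha^2+2\beta^2+(2+4j)\gamma^2$ for some integers $\alpha,\beta,\gamma$.
\end{lemma}

\begin{proof}
The number $(1+2j)g$ is a sum of three squares, two of which have the same parity. Hence it has the form $x^2+2y^2+2z^2$, and this settles $j=0$. If $j=1$, then $x^2\equiv y^2+z^2\pmod3$. So we can assume that $3\mid z$ and, after changing a sign, that $3\mid x+y$. Take $\alpha=(x-2y)/3$, $\beta=(x+y)/3$ and $\gamma=z/3$.
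\end{proof}

\begin{prop}\label{core}
Let $\la$ and $g$ be odd, let $n=g\la+1$, and let $K$ be $\Z^\la$ with the form $c\cdot c+g\s(c)^2$. Then $\delta\big(K\perp\II_t(2)\big)\leq5$ for some even $t\leq5\la-1$.
\end{prop}

\begin{proof}
If $\la\leq5$, take $t=0$. Otherwise let $j,\alpha,\beta,\gamma$ be as in Lemma \ref{tern}, and write $\la=2r+1+2j$. Let $E=\II_{1+2j}\perp\II_{4-j}(2)$. For $w\in E$, let $\s(w)$ be the coordinate sum of its first component. If $f_i$ are the basis vectors of the second summand, put
$$y_0=e_1,\qquad y_1=f_1+f_2,\qquad y_2=\begin{cases}f_4&(j=0),\\ e_2+e_3&(j=1),\end{cases}\qquad y_3=f_3.$$
These vectors are orthogonal, with norms $1,4,2,2$. With $\epsilon=j\gamma$, define $w_2=-w_1$ and
\begin{align*}
w_1&=\alpha y_0+\epsilon y_1+\beta y_2+\gamma y_3,\\
w_3&=2\beta y_0+\gamma y_1-\alpha y_2-2\epsilon y_3,\\
w_4&=2\gamma y_0-\beta y_1+2\epsilon y_2-\alpha y_3.
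\end{align*}
Then $w_1,w_3,w_4$ are orthogonal in $E$, with norms $g,2g,2g$. The sums $\s_i=\s(w_i)$ are $\s_1=\alpha+2j\beta$, $\s_3=2\beta-2j\alpha$ and $\s_4=(2+4j)\gamma$. For both values of $j$,
$$\s_1^2+\tfrac12(\s_3^2+\s_4^2)=(1+2j)g.$$
Since $\alpha$ is odd, the vector $\zeta=\frac12(\s_1-1,-\s_1-1,\s_3,\s_4)$ is integral. It satisfies $2\zeta\cdot\zeta=1+(1+2j)g$, so $gr+\zeta\cdot\zeta=n/2$.

Take $t=8N-2r-2j$, with $N$ as in Lemma \ref{size}. Then $4\leq t\leq10r+4\leq5\la-1$. As a group, $K\perp\II_{4-j}(2)$ is $\Z^r\times\Z^r\times E$. Send $(x,\eta)\in T(r,g,\zeta)$ to $(x,x,\sum\eta_iw_i)$. The component of this vector in $K$ has coordinate sum $2\s(x)+\sum\eta_i\s_i=\eta_1+\eta_2$. So the norm of the vector is
$$2x\cdot x+g(\eta_1-\eta_2)^2+2g(\eta_3^2+\eta_4^2)+g(\eta_1+\eta_2)^2=2(x\cdot x+g\,\eta\cdot\eta).$$
We have embedded $T(r,g,\zeta)(2)$.

The following vectors are orthogonal to the image: the vectors $(x,-x,0)$, the vector $(0,0,e_2-e_3)$ if $j=1$, and the $t-4+j$ unused basis vectors of $\II_t(2)$. They span $\II_{8N-4-r}(2)$. By Lemma \ref{gadget}, the lattice $K\perp\II_t(2)$, of rank $8N+1$, contains $\II_{8N-4}(n)$.
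\end{proof}

\section{Proof of Theorem 1}

In each case we choose disjoint sets of coordinates $C,P_1,P_2,\dots$, with $|C|=\la$ and $|P_i|=n$. Let $b_i$ be the indicator vector of $C\cup P_i$. Then $\s(b_i)=k$, so the $b_i$ are pairwise orthogonal of norm $n$ in $\La$. We write $c(E)$ for the sum of the coordinates of $c$ on a set $E$.

\subsection{Cases I and II}

\textbf{Proof in Case I.} Here $n=g\la+1$, with $g$ and $\la$ odd, and
$$v=\la+(g+2)n=1+k(g+1)=\la(g+1)^2+g+2.$$
Partition the coordinates into $C,P_1,\dots,P_{g+2}$. For $c\in\Z^v$ with $c(P_i)=0$ for all $i$, put $\hat c=c-\s(c)\one$. Then $\s(\hat c)=-k(g+1)\s(c)$, whence
$$\langle\hat c,b_i\rangle=0,\qquad\langle\hat c,\hat c\rangle=c\cdot c+g\,c(C)^2.$$
Comparing ranks, we get $\La\succ\II_{g+2}(n)\perp K\perp\RA_{n-1}^{g+2}$, with $K$ as in Proposition \ref{core}.

If $g=1$, then $K\cong\RA_{n-1}$. Corollary \ref{c2} gives $\RA_{n-1}^4\succ\II_*(n)$, so $\delta(\La)=0$. If $g\geq3$, then
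$$(g+2)n/3\geq5(3\la+1)/3>5\la+1.$$
So Proposition \ref{core} and Theorem \ref{red} apply.\qed

\medskip
\noindent\textbf{Proof in Case II.} Here $n=a\la$, $k=\la(a+1)$ and
$$v=\la(a+1)^2-a=\la+(a+1)n+(n-a).$$
By Case I we can assume $\la\geq2$. Partition the coordinates into $C,P_1,\dots,P_{a+1}$ and a set $D$ of size $n-a$. The indicator $b_0$ of $\bigcup P_i$ has $\s(b_0)=ak$. So it has norm $n$ and is orthogonal to the other $b_i$.

Suppose that $c(C)=0$, that $c(P_i)=0$ for all $i$, and that $c(D)=a\tau$ with $\tau\in\Z$. Put $\hat c=c+\tau\one$. Then $\s(\hat c)=k(a+1)\tau$, whence
$$\langle\hat c,b_i\rangle=0\quad(0\leq i\leq a+1),\qquad\langle\hat c,\hat c\rangle=c\cdot c+a\tau^2.$$
Append $a$ coordinates equal to $-\tau$ to the restriction of $c$ to $D$. This shows that
$$\La\succ\II_{a+2}(n)\perp X\perp\RA_{n-1}^{a+1},\qquad X=\RA_{\la-1}\perp\RA',$$
where $\RA'$ consists of the vectors of $\RA_{n-1}$ that are constant on the last $a$ coordinates. If $a=1$, then $X=\RA_{n-1}^2$ and again $\delta(\La)=0$. Otherwise we check the hypotheses of Theorem \ref{red} with $s=a+1$.

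When $\la$ is even, Corollary \ref{c2} and (\ref{four}) give
\begin{equation}\label{three}
\delta\big(\RA_{\la-1}\perp\II_{t_2}(2)\big)\leq3,\qquad t_2\in\{0,2\},\quad t_2\equiv\la\ (\mathrm{mod}\ 4).
\end{equation}

\emph{Suppose that $a$ is even.} As in (\ref{split}), $\RA'\succ\RA_{a-1}^{\la-1}\perp\RA_{\la-1}(a)$. Take $t_1\in\{0,2\}$ congruent to $(\la-1)a$ modulo $4$. By Corollary \ref{c2},
$$\RA'\perp\II_{t_1}(2)\succ(\RA_{\la-1}\perp\II_u)(a),\qquad u=(\la-1)(a-1)+t_1.$$
We have $\la+u-1\equiv0\pmod4$ and $u-1\geq\la-2$. Also, either $\la-2\geq\la/3$ or $\la=2$. So Corollary \ref{c1} applies to $\RA_{\la-1}\perp\II_{u-1}$, and $\delta\big(\RA'\perp\II_{t_1}(2)\big)\leq1$.

If $\la$ is even, use (\ref{three}) and take $t=t_1+t_2$ and $t_0=4$.

If $\la$ is odd, then $t_1=0$ and $2\la\mid n$. Proposition \ref{odd} and (\ref{four}) give $\delta\big(\RA_{\la-1}\perp\II_t(2)\big)\leq4$ for an even $t\leq2\la$. For $a=2$ take $t_0=2\la=sn/3$. For $a\geq4$ we have $t+2\leq sn/3$.

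\emph{Suppose that $a\geq3$ is odd.} Then $\la=2l$ is even. Using groups of $2a$ coordinates, we get
$$\RA'\succ\RA_{2a-1}^{l-1}\perp\RA_{a-1}\perp\II_1(2a)\perp\RA_{l-1}(2a).$$
Put $t_1=2-t_2$, so that $2a(l-1)+t_1\equiv0\pmod 4$. Apply Corollary \ref{c2} to the first summand. Apply Proposition \ref{odd} to the second, and call the resulting integer $t_3$. Then
$$\RA'\perp\II_{t_1+t_3}(2)\succ(\RA_{l-1}\perp\II_u)(2a)\perp B_a(2),$$
where $u\geq l$ and
$$l+u=2a(l-1)+t_1+(a-1+t_3)\equiv0\pmod4.$$
By Corollary \ref{c1}, this lattice has defect at most $2$. Together with (\ref{three}), this gives $\delta\big(X\perp\II_t(2)\big)\leq5$ for $t=2+t_3\leq2a+2$. We take $t_0=2a+2$. Both $t_0$ and $sn$ are divisible by $4$, and $t_0\leq sn/3$ because $n\geq6$.\qed

\subsection{Case III}

Fix $\la$. Put $b=\gcd(\la,n)>1$, $r=\la/b$ and $a=n/b$. Since $\la\mid n(n-1)$, the number $r$ divides $n-1$, so it is odd. Write $(n-1)/r=qb+s$ with $0<s<b$, and put $a_0=a-qr$. Then
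$$a_0b-rs=1,\qquad v=\la+sa+(q+2)n.$$
There are finitely many possibilities for $(a_0,b,r,s)$. We fix one of them and let $a$ grow.

Let $Q$ be the lattice $\Z^r\times\Z^s$ with the form
$$Q(x,y)=Q_{a_0,b,r,s}(x,y)+q\Delta(x)=a\,x\cdot x-q\s(x)^2+b\,y\cdot y-2\s(x)\s(y).$$
It is positive definite because $a_0b>rs$. Multiplying the two Gram matrices, one checks that $Q^\#(n)$ has the integral form
\begin{equation}\label{dual}
b\,c\cdot c+\frac{b(n-1)}{r}\s(c)^2+2n\,\s(c)\s(d)+a\big(d\cdot d+r\s(d)^2\big).
\end{equation}

\begin{lemma}\label{dec}
We have $\La\succ\II_{q+2}(n)\perp Q^\#(n)\perp\RA_{b-1}^r\perp\RA_{a-1}^s\perp\RA_{n-1}^{q+2}$.
\end{lemma}

\begin{proof}
Partition the coordinates into $C_1,\dots,C_r$ of size $b$, with union $C$, then $D_1,\dots,D_s$ of size $a$, and $P_1,\dots,P_{q+2}$. For $z\in\Z^v$ put $\omega=\s(z)$ and $w=\big(z(C_i),-z(D_j)\big)_{i,j}\in Q$. The vector $w_0=(b\one,r\one)\in Q$ has inner product $\s(x)$ with every $(x,y)$. So $Q(w-\omega w_0)=Q(w)-2\omega z(C)+\la\omega^2$. Expanding, we find
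$$n\,z\cdot z+\la\omega^2=\sum_i z(C\cup P_i)^2+Q(w-\omega w_0)+\sum_E\frac{n}{|E|}\Delta(z|_E),$$
where $E$ runs over the parts. The term for $E$ is the norm of the projection of $z|_E$ in $\RA_{|E|-1}^\#(n)$. The identity therefore embeds the lattice with Gram matrix $nI+\la J$ in an orthogonal sum of the same rank $v$. Dualize and scale by $n$.
\end{proof}

Next we remove the summands of unbounded rank. If $a$ is even, apply Corollary \ref{c2} to $\RA_{a-1}^s$. If $a$ is odd, then $b$ is even and $s$ is odd. In that case apply Corollary \ref{c1} to $\RA_{a-1}^{s-1}\succ\RA_{a-1}^{s-1}(2)$, and apply Proposition \ref{odd} to the last copy. By (\ref{four}), there is an even $t_1\leq2n+3$ such that
$$\RA_{a-1}^s\perp\II_{t_1}(2)\succ\II_*(n)\perp X',\qquad X'=\begin{cases}\II_e(a)&(a\text{ even}),\\ \II_e(2a)\perp B_a(2)&(a\text{ odd}),\end{cases}$$
with $e\leq3$. We can assume that $e$ and the parity of $a$ are fixed. All inner products in $X'$ are even. The lattice $Q'=X'^\#(n)$ is $\II_e(b)$ for even $a$. For odd $a$, it is the orthogonal sum of $\II_e(b/2)$ and the binary form
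$$\frac b2\Big(u_1^2+u_2^2+\frac{a-1}2(u_1-u_2)^2\Big).$$

Let $S\subset Q\perp Q'$ be the sublattice where $x$ is constant and, if the binary summand is present, $u_1=u_2$. By Lemma \ref{euclid} and the four-square theorem, there is an isometric embedding
$$\iota:Q\perp Q'\to\II_{N_0}$$
such that neither $N_0$ nor $\iota|_S$ depends on $a$. Indeed, the only terms that vary are multiples of $(x_i-x_j)^2$ and $(u_1-u_2)^2$, and they vanish on $S$.

Let $t$ be the least integer with $t\geq 2N_0(N_0+1)+5$ and $t+t_1\equiv(q+2)n\pmod4$. We can assume that $t$ is fixed as well. For large $a$ we have $t+t_1\leq(q+2)n/3$. Lemma \ref{dec} and Corollary \ref{c2} then give
$$\La\succ\II_*(n)\perp X,\qquad X=Q^\#(n)\perp X'\perp\RA_{b-1}^r\perp\II_t(2).$$
Put
$$M=X^\#(n)=Q\perp Q'\perp\RA_{b-1}^\#(n)^r\perp\II_t(n/2).$$
This is an integral lattice of fixed rank $N\geq N_0+5$. Admissibility and Witt's theorem give $M\otimes\Q\cong\Q^N$. It suffices to embed $M$ in $\II_N$, for then $X\succ\II_N(n)$ and $\delta(\La)=0$. Let $f$ be the last basis vector of $\II_t(n/2)$.

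\begin{prop}\label{local}
For every prime $p$ there is an isometric embedding $M_p\to\Z_p^N$ that agrees with $\iota$ on $S$ and maps $f$ to a primitive vector.
\end{prop}

\begin{proof}
For odd $p$, let $M_1=(Q\perp Q')_p$. For $p=2$, let $M_1$ be the part of $(Q\perp Q')_2$ where $x$ is constant, which is an orthogonal summand because $r$ is odd. In both cases $S\subset M_1$ and $M_p=M_1\perp M_2$. Moreover, $M_1^\#(n)$ is integral, and $M_2^\#(n)$ contains $\big(\RA_{b-1}\perp\II_t(2)\big)_p$.

For $p=2$, the vector $c$ in (\ref{dual}) is constant on $M_1^\#(n)$, so the first two terms there add up to $(nb/r)\s(c)^2$. Hence the inner product on $M_1^\#(n)$ is congruent to $a\big(d\cdot d'+\s(d)\s(d')\big)$ modulo $2$. Since $s<b$, the vector $a(d,-\s(d),0,\dots,0)$ lies in $(\RA_{b-1})_2$. So every Gram matrix of vectors of $M_1^\#(n)$ is congruent modulo $2$ to a Gram matrix of vectors of $(\RA_{b-1})_2$.

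For $i\leq N_0$ write $e_i=\iota(c_i)+\kappa_i$, with $c_i\in M_1^\#$ and $\kappa_i$ orthogonal to $\iota(M_1)$. Let $Y$ be the $\Z_p$-lattice spanned by the $\kappa_i$, and let $\Gamma$ be the Gram matrix of a basis of $Y(n)$. We have $n\,\kappa_i\cdot\kappa_j=n\,e_i\cdot e_j-n\,c_i\cdot c_j$. Therefore $\Gamma=\Gamma_1+2\Gamma_2$, where $\Gamma_1$ is a Gram matrix of vectors of $(\RA_{b-1})_p$ and $\Gamma_2$ is symmetric and integral. For odd $p$ we take $\Gamma_1=0$.

The form $\Gamma_2$ is a $\Z_p$-linear combination of the forms $z_i^2$ and $(z_i+z_j)^2$. Every $p$-adic integer is a sum of four squares, so $\Gamma_2$ is a sum of at most $2N_0(N_0+1)$ squares. This gives an isometric embedding $\theta:Y\to M_2^\#$ that does not use the last five coordinates of $\II_t(2)$. On those five coordinates choose a vector of norm $n$ with last entry $1$, by writing $n/2-1$ as a sum of four squares. It defines a unit vector $c_0\in M_2^\#$ with $c_0\cdot f=1$.

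The vectors $e_i'=c_i+\theta\kappa_i$, for $1\leq i\leq N_0$, and $c_0$ are orthonormal and lie in $M_p^\#$. By Lemma \ref{uni}, they lie together with $M_p$ in a unimodular lattice. In that lattice, the orthogonal complement of the $e_i'$ is unimodular, contains the unit vector $c_0$, and spans a space isometric to $\Q_p^{N-N_0}$. So it is isometric to $\Z_p^{N-N_0}$ \cite[92:1, 93:16]{O}. We obtain an isometry onto $\Z_p^N$ with $e_i'\mapsto e_i$.

For $z\in M_1$, the identity $\iota(z)=\sum(z\cdot c_i)e_i$ gives $\sum(z\cdot c_i)c_i=z$ and $\sum(z\cdot c_i)\kappa_i=0$. Hence $z=\sum(z\cdot c_i)e_i'$ is mapped to $\iota(z)$. The image of $f$ is primitive because $c_0\cdot f=1$.
\end{proof}

\noindent\textbf{Proof in Case III.} Regard the lattices $M$ as one abelian group with a form depending on $a$. The form on $S$ is fixed. By the formulas above, the orthogonal complement of $S$ is also fixed, and the form on it is $a$ times a fixed form.

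Let $V=\iota(S)^\perp\subset\Q^N$. It has dimension at least $t\geq9$, and it contains $e_i$ for $i>N_0$. For each admissible $a$, Witt's theorem extends $\iota|_S$ to an isometry $\psi_a:M\otimes\Q\to\Q^N$. Fix one such value $a_1$, and put $M_0=\psi_{a_1}(M)$. Then $\psi_a\psi_{a_1}^{-1}$ is a similitude of $V$ with multiplier $\mu=a/a_1$. Composing the embeddings of Proposition \ref{local} with $\psi_{a_1}^{-1}$ gives the local similitudes required in Theorem \ref{sim}, for the vector $\psi_{a_1}(f)$.

So, for all but finitely many admissible $a$, there is a similitude $\gamma$ of $V$ with multiplier $\mu$ and $\gamma M_0\subset\Z^N$. The map $\gamma\psi_{a_1}$ embeds $M$, with the form belonging to $a$, in $\II_N$. Only finitely many choices of $(a_0,b,r,s,e,t)$ and of the parity of $a$ occur for a given $\la$. This completes the proof of Theorem \ref{main}.\qed

\section{Examples}

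\begin{enumerate}
\item Let $n=10$ and $\la=1$. The proof of Theorem \ref{comp} uses Paley's matrix of order $6$, two blocks coming from $5=1^2+2^2$, and five blocks of multiplier $2$. It gives
$$H=\left(\begin{array}{rrrrrrrrrr}
1&1&2&0&0&2&0&0&0&0\\
1&-1&0&-2&-2&0&0&0&0&0\\
1&1&0&1&-1&-1&1&2&0&0\\
1&1&0&1&-1&-1&-1&-2&0&0\\
1&-1&1&0&1&-1&-2&1&0&0\\
1&-1&1&0&1&-1&2&-1&0&0\\
1&-1&-1&1&0&1&0&0&1&2\\
1&-1&-1&1&0&1&0&0&-1&-2\\
1&1&-1&-1&1&0&0&0&-2&1\\
1&1&-1&-1&1&0&0&0&2&-1
\end{array}\right).$$
Then (\ref{border}) is an integral solution of order $111$, although there is no plane of order $10$ \cite{LTS}.

\item Let $(v,k,\la)=(149,37,9)$. These parameters are admissible, since $x^2=28y^2+9z^2$ has the solution $(3,0,1)$. We are in Case I, with $n=28$ and $g=3$. In Proposition \ref{core} we can take $\alpha=\beta=1$, $\gamma=0$ and $r=N=4$. Then $\zeta=(0,-1,1,0)$ and $t=24$. The vectors $b_i$ give $5$ columns of a solution. The lattice $K\perp\II_{24}(2)$ gives $28$ more, and $\RA_{27}^5\succ\II_{24}(2)\perp\II_{111}(28)$ gives another $111$. Lemma \ref{seven} supplies the last $5$ columns, and this is the only step that uses admissibility.
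\end{enumerate}

\end{document}
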